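\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\UConf}{\operatorname{UConf}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\GK}{\mathcal G_{\mathcal K}^{\mathrm{op}}}
\newcommand{\ZZ}{\mathbb Z}

\title{Fans are the only obstruction to the\\ categorical graph minor conjecture}
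\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The categorical graph minor conjecture predicted that finitely generated modules over the opposite of the graph minor category are Noetherian. Ai and Shi disproved it and asked for which minor-closed classes of graphs it holds. We show that it holds for a minor-closed class if and only if the class excludes a fan. If a fan is excluded, the category is quasi-Gr\"obner, and finitely generated modules over the polynomial ring on the edges are Noetherian too. Otherwise, a morphism of finitely generated projective modules can have a kernel which is not finitely generated, and a finitely presented module can have unbounded torsion. For modules built from edges and cycle spaces we prove Noetherianity in a larger range, namely for all classes of bounded tree-width. It follows that the universal finite generation conjecture of Knudsen and Ramos, on the homology of configuration spaces, holds for connected graphs of bounded tree-width, and that the torsion in the $i$th homology of a graph braid group has exponent bounded in terms of $i$ and the tree-width.
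\end{abstract}

\section{Introduction}\label{sec:intro}

By the theorem of Robertson and Seymour~\cite{RS20}, the minor relation on finite graphs has no infinite antichain. An algebraic strengthening of this theorem was put forward by Miyata, Proudfoot and Ramos~\cite{MPR}. We determine the minor-closed classes on which it is valid. All graphs are finite, and loops and parallel edges are allowed.

Let $\cG$ be the category of nonempty connected graphs and minor morphisms. A minor morphism $\phi\colon H\to G$ contracts a forest of $H$, deletes some other edges, and identifies the result with $G$. It determines an injection $\phi^*$ from the arrows (oriented edges) of $G$ to those of $H$, and likewise for edges. For a minor-closed class $\cK$, let $\cG_{\cK}$ be the full subcategory whose objects lie in $\cK$. A \emph{$\GK$-module} over a ring $R$ is a contravariant functor from $\cG_{\cK}$ to left $R$-modules. It is \emph{Noetherian} if all its submodules are finitely generated. The \emph{categorical graph minor conjecture} for $\cK$ is the assertion that finitely generated $\GK$-modules over Noetherian rings are Noetherian.

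Miyata and Ramos~\cite[Theorem~1.1]{MR} proved this for graphs of bounded first Betti number, following work of Barter~\cite{Barter} and of Proudfoot and Ramos~\cite{PR}. Ai and Shi~\cite[Theorem~1.2 and Remark~2.4]{AS} showed that it fails for the class of all graphs, for every class containing the wheels, and for the graphs with no $K_4$ minor. They also found a finitely generated module with unbounded torsion. They asked for a characterisation of the minor-closed classes for which the conjecture holds~\cite[Question~7.2]{AS}.

\subsection*{A characterisation}

The \emph{fan} $F_m$ consists of a path with $m$ edges and one more vertex adjacent to all vertices of the path. Let $R[E(G)]$ be the polynomial ring with a central variable $x_e$ for each edge $e$ of $G$. As in~\cite{MPR,MR}, an \emph{$R[E]$-module} on $\cK$ is a $\GK$-module $M$ in which each $M(G)$ is an $R[E(G)]$-module and $M(\phi)(x_ey)=x_{\phi^*(e)}M(\phi)(y)$. Submodules and generation then refer to the action of the variables as well. Ordinary modules are the case in which all variables act as zero.

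\begin{theorem}\label{thm:main}
For a minor-closed class $\cK$ of graphs, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Some fan does not belong to $\cK$.
\item The category $\GK$ is quasi-Gr\"obner in the sense of Sam and Snowden~\cite{SS}.
\item For every left-Noetherian ring $R$, every finitely generated $R[E]$-module on $\cK$ is Noetherian.
\item For every left-Noetherian ring $R$, every finitely generated $\GK$-module over $R$ is Noetherian.
\item For some nonzero ring $R$, every morphism between finitely generated projective $\GK$-modules over $R$ has a finitely generated kernel.
\item For every finitely presented $\GK$-module $M$ over $\ZZ$, some positive integer annihilates the torsion subgroups of all the groups $M(G)$.
\end{enumerate}
\end{theorem}

The equivalence of (i) and (iv) answers the question of Ai and Shi. Since $F_m$ has first Betti number $m$, it contains the theorem of Miyata and Ramos. It also covers classes of unbounded first Betti number, such as the cacti, the graphs of bounded circumference, and the minors of the graphs $K_{k,n}$ for fixed $k$. In the other direction, the minors of fans form the unique minimal class for which the conjecture fails. In particular, it fails for outerplanar graphs and for graphs of path-width at most two.

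Conditions (v) and (vi) strengthen the negative results of~\cite{AS} even for the class of all graphs. The examples there are defined by infinite lists of relations. They leave open the possibility that finitely presented modules are closed under kernels, which would be a natural substitute for the conjecture in homological arguments. Theorem~\ref{thm:main} rules this out.

\subsection*{Cycle spaces}

On a class containing all fans one has to restrict the modules. Ai and Shi~\cite[Theorem~1.3]{AS} proved, for all graphs, that a finitely generated module is Noetherian if minor morphisms act on it through their injections of edge sets. This hypothesis excludes the cycle space $Z(G)=H_1(G;\ZZ)$, because a cycle of $G$ lifts to a cycle of $H$ which runs through contracted edges. For bounded tree-width we can allow both cycle spaces and polynomial coefficients. Tensor products are taken objectwise over $\ZZ$.

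\begin{theorem}\label{thm:cycles}
Let $\cK$ be a minor-closed class of bounded tree-width and let $R$ be a left-Noetherian ring. Let $M$ be a finitely generated $R[E]$-module on $\cK$ such that $M(\phi)$ depends only on the injection $\phi^*$ of arrows. Then the $R[E]$-module $M\otimes Z^{\otimes k}$ is Noetherian for every $k\ge0$.
\end{theorem}

\subsection*{Configuration spaces}

Let $\Conf_n(G)$ and $\UConf_n(G)$ be the spaces of ordered and unordered configurations of $n$ distinct points in $G$. Knudsen and Ramos~\cite[Conjecture~1.2]{KR} conjectured \emph{universal finite generation}: for fixed $i$ and $n$, the groups $H_i(\Conf_n(G);\ZZ)$ are generated by classes coming from subgraphs of finitely many homeomorphism types. They derived this from two conjectures, one of them the categorical graph minor conjecture, and they proved it for cographs. In the ordered or unordered setting, results of this kind are also known for $i=1$~\cite{KP}, for $i=2$ and planar graphs~\cite{AK}, for trees with loops~\cite{CL}, for wheels~\cite{MS}, and for bounded first Betti number~\cite{PR}. Theorem~\ref{thm:cycles} gives the following.

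\begin{theorem}\label{thm:conf}
Let $i,w\ge1$, and let $G$ range over the connected graphs of tree-width at most $w$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The $\ZZ[E]$-module $G\mapsto\bigoplus_nH_i(\UConf_n(G);\ZZ)$ is finitely generated. Its torsion as an abelian group is annihilated by a positive integer depending only on $i$ and $w$.
\item For every $n$, the module $G\mapsto H_i(\Conf_n(G);\ZZ)$ is finitely generated. Its torsion is annihilated by a positive integer depending only on $i$, $w$ and $n$.
\item For every $n$ there is a finite set $\mathcal S$ of graphs such that each group $H_i(\Conf_n(G);\ZZ)$ is generated by the images of the groups $H_i(\Conf_n(G');\ZZ)$, where $G'$ runs over the subgraphs of $G$ homeomorphic to a member of $\mathcal S$. The same holds for $\UConf_n$.
\end{enumerate}
\end{theorem}

The integer in (i) cannot be an absolute constant: An~\cite{An} and, independently, Ramos and Wawrykow~\cite{RW} found elements of order $m$ in $H_{m-1}(\UConf_m(K_{m+1,2m-1});\ZZ)$. We do not know whether Theorems~\ref{thm:cycles} and~\ref{thm:conf} hold without a bound on the tree-width.

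\subsection*{The method}

The algebraic part of our proofs is a leading-term argument of the kind used in~\cite{SS,MR,AS}. The work lies in two well-quasi-ordering statements that retain information about the contracted edges. For Theorem~\ref{thm:main}, we order the edges of each graph without a large fan minor so that these graphs, equipped with \emph{arbitrary} spanning trees, are well-quasi-ordered when only tree edges may be contracted and only non-tree edges deleted. For Theorem~\ref{thm:cycles} this is impossible. Instead we construct bases of the cycle spaces in which sufficiently many minor morphisms are triangular. Here we adapt the proof by Geelen, Gerards and Whittle~\cite{GGW} of the graph minor theorem for bounded tree-width~\cite{RS4}.

\subsection*{Organisation}

Section~\ref{sec:fans} fixes notation and gives the counterexamples on fans. Section~\ref{sec:criterion} contains the leading-term argument. Theorems~\ref{thm:main}, \ref{thm:cycles} and~\ref{thm:conf} are proved in Sections~\ref{sec:excluding}, \ref{sec:cycles} and~\ref{sec:conf}, respectively. We close with some remarks in Section~\ref{sec:conclusion}.

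\section{The graph minor category and fans}\label{sec:fans}

\subsection{The graph minor category}

Each edge of a graph $G$ gives two opposite arrows $a$ and $\bar a$, also when it is a loop, and $A(G)$ is the set of arrows. An isomorphism consists of bijections of vertices and of arrows which respect heads and reversal. Forests are identified with their edge sets.

We use the following form of the definition in~\cite[Section~3.1]{MR}. A \emph{minor morphism} $\phi\colon H\to G$ consists of a forest $K(\phi)$ of $H$, a set of edges disjoint from $K(\phi)$, and an isomorphism between $G$ and the graph obtained from $H$ by contracting the former and deleting the latter. As $G$ is connected, $\phi$ is determined by $K(\phi)$ and the injection $\phi^*\colon A(G)\to A(H)$. If $T$ is a spanning tree of $G$, then
\[
\phi^\#T=K(\phi)\cup\phi^*(T)
\]
is a spanning tree of $H$. For composable morphisms we have
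\begin{equation}\label{eq:compose}
(\phi\psi)^*=\psi^*\phi^*,\qquad K(\phi\psi)=K(\psi)\cup\psi^*(K(\phi)),\qquad(\phi\psi)^\#=\psi^\#\phi^\#.
\end{equation}

Let $U$ be a spanning tree of $H$ and let $X\subseteq E(H)$. We write $H|_UX$ for the graph obtained by contracting $U\setminus X$ and deleting all other edges outside $X$. It is connected, and $U\cap X$ is a spanning tree of it. The natural minor morphism $\psi\colon H\to H|_UX$ satisfies $\psi^\#(U\cap X)=U$.

The \emph{principal projective} $P_{G_0}$ assigns to $G$ the free module on $\Hom_{\cG}(G,G_0)$. A module is finitely generated if it is a quotient of a finite direct sum of principal projectives, and \emph{finitely presented} if it is the cokernel of a morphism between two such sums.

\subsection{Two morphisms of projective modules}

In this subsection $\cK$ is a minor-closed class containing all fans, and $R$ is a nonzero ring. Let $L$ be the path with two edges. For $\phi\colon G\to L$ put $T_\phi=\phi^\#E(L)$. For $r\in\{0,1,2\}$, an \emph{$r$-pattern} in $G$ is a tuple
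\[
(\phi;t_0,f_1,t_1,\dots,f_r,t_r),
\]
where $\phi\colon G\to L$ is a minor morphism, $t_0,\dots,t_r$ are distinct edges of $T_\phi$, and each $f_j$ is an edge outside $T_\phi$ whose fundamental cycle with respect to $T_\phi$ contains $t_{j-1}$ and $t_j$. When $r=0$ we also require $t_0\in K(\phi)$.

A minor morphism $\psi\colon H\to G$ maps patterns in $G$ injectively to patterns in $H$: replace $\phi$ by $\phi\psi$ and apply $\psi^*$ to the edges. Indeed, contracting edges of a spanning tree merely removes them from the fundamental cycles, and deleting non-tree edges leaves the other fundamental cycles unchanged. So the free $R$-modules on the $r$-patterns form a $\GK$-module $N_r$.

\begin{lemma}\label{lem:projective}
The module $N_r$ is a finite direct sum of principal projectives.
\end{lemma}

\begin{proof}
The \emph{support} of a pattern consists of the edges of $\phi^*(E(L))$ and the edges $t_j$ and $f_j$. Call a pattern in $G$ \emph{full} if its support is $E(G)$. Up to isomorphism there are finitely many full patterns.

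A pattern in $H$ with first entry $\phi$ and support $X$ is the image of a full pattern in $H|_{T_\phi}X$. Conversely, if it is the image of a full pattern under $\psi$, then $\psi^*$ has image $X$ and $K(\psi)=T_\phi\setminus X$. Thus the full pattern and $\psi$ are unique up to isomorphism. Finally, an automorphism fixing a full pattern fixes every edge. It then fixes every vertex, since $T_\phi$ has at least two edges, and every arrow, since a support contains no loop. Hence $N_r$ has one principal projective summand for each isomorphism class of full patterns in graphs of $\cK$, and is the direct sum of these.
\end{proof}

Write $[\phi;t]$ for the basis element $(\phi;t)$ of $N_0$ if $t\in K(\phi)$, and put $[\phi;t]=0$ if $t\in\phi^*(E(L))$. We define morphisms $d_r\colon N_r\to N_0$ by
\begin{align*}
d_1(\phi;t_0,f_1,t_1)&=[\phi;t_1]-[\phi;t_0],\\
d_2(\phi;t_0,f_1,t_1,f_2,t_2)&=[\phi;t_0]-2[\phi;t_1]+[\phi;t_2].
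\end{align*}

\begin{proposition}\label{prop:negative}
The kernel of $d_1$ is not finitely generated. If $R=\ZZ$, then the value at $F_m$ of the cokernel of $d_2$ has a direct summand $\ZZ/m\ZZ$, for every $m\ge2$.
\end{proposition}

\begin{proof}
Let $e_1,\dots,e_m$ be the edges of the path of $F_m$ and $s_0,\dots,s_m$ the remaining edges, the spokes, numbered so that $s_{j-1},e_j,s_j$ form a triangle. Let $\sigma\colon F_m\to L$ keep $s_0$ and $s_m$, contract the other spokes, and delete the edges $e_j$. Then $T_\sigma$ is the set of spokes, and the fundamental cycles are these triangles. Both $d_1$ and $d_2$ preserve the direct sum decompositions according to the first entry of a pattern.

The $1$-patterns with first entry $\sigma$ are $p_j=(\sigma;s_{j-1},e_j,s_j)$ and $p_j'=(\sigma;s_j,e_j,s_{j-1})$, for $1\le j\le m$. For $y\in N_1(F_m)$, let $c_j(y)$ be the coefficient of $p_j$ minus the coefficient of $p_j'$. For $0<j<m$, the coefficient of $(\sigma;s_j)$ in $d_1y$ is $c_j(y)-c_{j+1}(y)$. So $c_1=\dots=c_m$ on the kernel of $d_1$.

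Suppose that $y$ is the image of an element of $\ker d_1$ under some $\psi\colon F_m\to G$ with $|E(G)|<m$. Some $e_j$ is not in the image of $\psi^*$, so $c_1(y)=c_j(y)=0$. On the other hand, $p_1+\dots+p_m$ lies in the kernel, and $c_1$ takes the value $1$ on it. Hence the kernel is not generated by its values on graphs with fewer than $m$ edges. As $m$ is arbitrary, it is not finitely generated.

The $2$-patterns with first entry $\sigma$ are $(\sigma;s_{j-1},e_j,s_j,e_{j+1},s_{j+1})$ for $0<j<m$, and their reversals. The corresponding summand of the cokernel of $d_2$ has generators $y_0,\dots,y_m$ and relations $y_0=y_m=0$ and $y_{j-1}-2y_j+y_{j+1}=0$. These are equivalent to $y_j=jy_1$ for all $j$ and $my_1=0$.
\end{proof}

\section{A leading-term criterion}\label{sec:criterion}

We abbreviate well-quasi-order and well-quasi-ordered to \emph{wqo}. An infinite sequence $(q_j)$ is \emph{bad} if there are no $i<j$ with $q_i\le q_j$. Every infinite sequence in a wqo has an infinite non-decreasing subsequence, and finite products and finite disjoint unions of wqos are wqo. Finite sets of labels are ordered by equality.

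We need two classical theorems. By Higman's lemma~\cite{Higman}, finite words over a wqo are wqo under increasing injections of positions that do not decrease letters. By Kruskal's theorem~\cite{Kruskal}, finite plane rooted trees labelled by a wqo are wqo under injections that preserve the ancestor relation and the left-to-right order and do not decrease labels.

Whenever we make a choice for each graph, we work with one graph from each isomorphism class. Let $M$ be a $\GK$-module over $\ZZ$ such that each $M(G)$ is free with a finite basis $B(G)$, and let linear orders on $E(G)$ and $B(G)$ be given. Call $\psi\colon H\to G$ \emph{triangular} if $\psi^*$ is increasing on edges and there is a strictly increasing map $\hat\psi\colon B(G)\to B(H)$ such that, for all $b\in B(G)$,
\[
M(\psi)(b)-\hat\psi(b)\in\operatorname{span}\{b'\in B(H):b'<\hat\psi(b)\}.
\]
Consider triples $(G,b,\mu)$, where $b\in B(G)$ and $\mu$ is a monomial in the variables of $G$. Put $(G,b,\mu)\unlhd(H,b',\mu')$ if there is a triangular $\psi\colon H\to G$ such that $\hat\psi(b)=b'$ and $\psi^*(\mu)$ divides $\mu'$. Triangular morphisms are closed under composition, so this is a quasi-order.

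\begin{lemma}\label{lem:leading}
If $\unlhd$ is a wqo, then the $R[E]$-module $R[E]\otimes M$ is Noetherian for every left-Noetherian ring $R$.
\end{lemma}

\begin{proof}
For each $G$, well-order the terms $\mu\otimes b$ by comparing first $b$ and then $\mu$, the latter lexicographically. Suppose that $y$ has leading term $\mu\otimes b$ with coefficient $a\in R$. If $\psi\colon H\to G$ is triangular and $\nu$ is a monomial of $H$, then $\nu$ times the image of $y$ has leading term $\nu\psi^*(\mu)\otimes\hat\psi(b)$, again with coefficient $a$.

Suppose that a submodule $N$ is not finitely generated. Given $y_1,\dots,y_{j-1}$, let $N^j$ be the submodule they generate, choose $G_j$ with $N^j(G_j)\ne N(G_j)$, and choose $y_j\in N(G_j)\setminus N^j(G_j)$ with least leading term. Let $\mu_j\otimes b_j$ be this term and $a_j$ its coefficient. There are indices $j_1<j_2<\cdots$ along which the triples $(G_j,b_j,\mu_j)$ are non-decreasing. As $R$ is left-Noetherian, $a_{j_n}\in\sum_{k<n}Ra_{j_k}$ for some $n$. By the first paragraph, $N^{j_n}(G_{j_n})$ contains an element with the same leading term and leading coefficient as $y_{j_n}$. Subtracting it from $y_{j_n}$ contradicts the choice of $y_{j_n}$.
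\end{proof}

We also use the standard fact that Noetherian modules are closed under submodules, quotients and extensions.

\section{Excluding a fan}\label{sec:excluding}

\subsection{Orderable classes}

Let $T$ and $U$ be spanning trees of $G$ and $H$. An \emph{embedding} of $(G,T)$ in $(H,U)$ is an injection $\iota\colon A(G)\to A(H)$ of the form $\psi^*$, where $\psi\colon H\to G$ is a minor morphism with $\psi^\#T=U$. Equivalently, with $X=\iota(E(G))$, the map $\iota$ identifies $G$ with $H|_UX$ and $T$ with $U\cap X$.

An \emph{ordered graph} is a connected graph with a linear order on its edges. For a quasi-order $Q$, a \emph{$Q$-decoration} of an ordered graph $G$ consists of a spanning tree $T$ and a labelling $\lambda\colon A(G)\to Q$. We write $(G,T,\lambda)\preceq(H,U,\kappa)$ if some embedding $\iota$ of $(G,T)$ in $(H,U)$ is increasing on edges and satisfies $\lambda(a)\le\kappa(\iota(a))$ for all arrows $a$. By~\eqref{eq:compose}, this is a quasi-order.

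\begin{definition}
A class of connected graphs is \emph{orderable} if its members can be ordered in such a way that, for every wqo $Q$, the $Q$-decorated members are wqo by $\preceq$.
\end{definition}

It is essential that the order is chosen before the spanning tree. Finite classes are orderable, and so are subclasses and finite unions of orderable classes. Our aim is the following.

\begin{proposition}\label{prop:orderable}
For every $m$, the class of connected graphs with no $F_m$ minor is orderable.
\end{proposition}

We begin with two basic classes. The second part of the next lemma is an ordered version of a theorem of Ding~\cite{Ding}.

\begin{lemma}\label{lem:basic}
The class of cycles is orderable. For every $\ell$, so is the class of connected graphs with no path of length $\ell$.
\end{lemma}

\begin{proof}
Order and orient the edges of a cycle by going once around it. Encode a decoration as a word whose letters record, for each edge, the labels of its forward and backward arrows and whether it lies in the tree. Exactly one letter of each word is a non-tree edge. In an injection given by Higman's lemma these two letters correspond, so all omitted edges are tree edges. Contracting them shows that the injection is an embedding.

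Now let $G$ have no path of length $\ell$. Fix a depth-first search tree of $G$. Its height is less than $\ell$, and the ends of each edge of $G$ are comparable in the ancestor relation. For each edge $e$ of $G$, attach a new leaf to the deeper end of $e$. Draw the resulting rooted tree in the plane, and order $E(G)$ by the left-to-right order of the new leaves. Orient each edge towards its deeper end, and orient loops arbitrarily.

Given a decoration $(T,\lambda)$, label each vertex of $G$ by its depth. Label the leaf of $e$ by the depths of the two ends of $e$, the labels of its forward and backward arrows, and whether $e\in T$. Depths are compared by equality, and the two kinds of label are incomparable. In an infinite sequence of decorated graphs $(G_j,T_j,\lambda_j)$, Kruskal's theorem gives $i<j$ and an injection between the corresponding labelled trees. A node has at most one ancestor of each depth, so the ends of an edge are sent to the ends of its image. Thus $G_i$ is identified with a subgraph of $G_j$, compatibly with orders and labels, and $T_i=T_j\cap E(G_i)$. Since $T_i$ is a subtree of $T_j$, each component of the spanning forest $T_j\setminus T_i$ contains exactly one vertex of $G_i$. Hence $G_j|_{T_j}E(G_i)=G_i$, as required.
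\end{proof}

\subsection{Two-connected graphs}

We call a connected graph \emph{$2$-connected} if it has at least two edges and any two of its edges lie on a common cycle. A \emph{bond} consists of two vertices joined by parallel edges. If two $2$-connected graphs have exactly one edge $e$ and its ends in common, their \emph{$2$-sum} along $e$ is their union with $e$ removed; it is again $2$-connected. For classes $\cA$ and $\cB$ of $2$-connected graphs, let $\cA[\cB]$ consist of the graphs obtained from some $J\in\cA$ by forming $2$-sums with graphs $B_e\in\cB$ along some, possibly none, of the edges $e$ of $J$.

\begin{lemma}\label{lem:sums}
If $\cA$ and $\cB$ are orderable, then so is $\cA[\cB]$.
\end{lemma}

\begin{proof}
Fix such a description of each $G\in\cA[\cB]$. Let $D_e=B_e-e$ if a $2$-sum is formed along $e$, and let $D_e$ be the edge $e$ itself otherwise. Order $E(G)$ by listing the sets $E(D_e)$ in the order of $J$, and ordering each of them as in $B_e$.

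Let $(T,\lambda)$ be a $Q$-decoration of $G$. Each component of the spanning forest $T\cap E(D_e)$ of $D_e$ contains an end of $e$. So this forest is either a tree, or has two components which separate the ends of $e$. The edges $e$ of the first kind form a spanning tree $T_J$ of $J$. Where $B_e$ is defined, it has the spanning tree
\[
T_e=\begin{cases}T\cap E(D_e)&\text{if }e\in T_J,\\ (T\cap E(D_e))\cup\{e\}&\text{if }e\notin T_J.\end{cases}
\]
Decorate $J$ with $T_J$ and the following labels. An arrow which belongs to $G$ keeps its label. An arrow $a$ of an edge $e$ used in a $2$-sum is labelled by the decorated graph $(B_e,T_e,\lambda_a)$. Here $\lambda_a$ agrees with $\lambda$ on $D_e$ and gives $a$ and $\bar a$ two new labels $+$ and $-$, each comparable only with itself. Since $\cB$ is orderable, the labels of $J$ come from a wqo.

Since $\cA$ is orderable, every infinite sequence has a term $(G,T,\lambda)$ and a later term $(G',T',\lambda')$ for which $J\preceq J'$, by an embedding $\iota$ say. For each edge $e$ of $J$ used in a $2$-sum, the labels supply an embedding of $(B_e,T_e)$ in $(B'_{\iota(e)},T'_{\iota(e)})$ which agrees with $\iota$ on the arrows of $e$. Together these maps give an injection $A(G)\to A(G')$ which respects orders, labels and membership in the trees. Let $X$ be the set of edges in its image.

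In forming $G'|_{T'}X$, each piece $D'_{\iota(e)}$ becomes $D_e$, with the ends of $\iota(e)$ becoming the corresponding ends of $e$. Each other piece $D'_{e'}$ collapses onto the ends of $e'$, and it identifies these ends exactly when $e'\in T'_{J'}$. So $G'|_{T'}X$ is obtained from $J'|_{T'_{J'}}\iota(E(J))\cong J$ by replacing each edge $e$ by $D_e$. This graph is $G$, and the injection is an embedding.
\end{proof}

We use two known structural results.

\begin{theorem}[{Tutte~\cite{Tutte}; see also~\cite{CE}}]\label{thm:tutte}
Every $2$-connected graph $G$ with at least three edges is obtained by $2$-sums from graphs, called parts, which are the nodes of a tree. The edges of the tree correspond to the distinct edges along which the sums are formed. Each part has at least three edges and is a cycle, a bond or a simple $3$-connected graph. No two cycles are adjacent, and no two bonds are adjacent. The $2$-sum of the parts in any subtree is isomorphic to a minor of $G$.
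\end{theorem}

\begin{theorem}[{Ding, Dziobiak and Wu~\cite{DDW}; see also~\cite[Lemma~3.3]{DM}}]\label{thm:DDW}
For every $k$ there is an $\ell$ such that every $3$-connected graph containing a path of length $\ell$ has the wheel with $k$ spokes as a minor.
\end{theorem}

\begin{lemma}\label{lem:twoconn}
For every $m$, the class of $2$-connected graphs with no $F_m$ minor is orderable.
\end{lemma}

\begin{proof}
Let $G$ be such a graph with at least three edges, and put $n=4(m^2+1)$. We claim that the tree of Theorem~\ref{thm:tutte} has no path $J_0,J_1,\dots,J_{n+1}$. Suppose that it has, and let $e_i$ be the edge shared by $J_{i-1}$ and $J_i$. For $1\le i\le n$, choose a cycle of $J_i$ through $e_i$ and $e_{i+1}$. Removing these two edges leaves two disjoint paths $P_i$ and $P_i'$, possibly of length zero. With suitable names, they concatenate to disjoint paths $P$ and $P'$ in the $2$-sum of $J_1,\dots,J_n$.

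If $J_i$ is not a bond, then it is simple, so $P_i\cup P_i'$ has an edge. If $J_i$ is not a cycle, then it is $3$-edge-connected, so $J_i-e_i-e_{i+1}$ contains a path from $P_i$ to $P_i'$ with no inner vertex on $P_i\cup P_i'$. Call it a rung. Its inner vertices belong to none of the other parts $J_1,\dots,J_n$.

For each $0\le k\le m^2$, one of $J_{4k+1},J_{4k+2}$ contains a rung, and one of $J_{4k+3},J_{4k+4}$ contains an edge of $P\cup P'$. We obtain $m^2+1$ internally disjoint rungs, no two with the same pair of ends. They have at least $m+1$ distinct ends on one of the two paths, say on $P$. Contracting $P'$ to a vertex now exhibits an $F_m$ minor of $G$. This proves the claim.

Every fan is a subgraph of a wheel. So by Theorem~\ref{thm:DDW}, the parts which are not cycles have no path of length $\ell$, where $\ell$ depends only on $m$. By Lemma~\ref{lem:basic}, all parts lie in an orderable class $\cA$ of $2$-connected graphs which depends only on $m$. Put $\cA_0=\cA$ and $\cA_{h+1}=\cA[\cA_h]$. These classes are orderable by Lemma~\ref{lem:sums}, and $G\in\cA_n$ by the claim.
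\end{proof}

\subsection{Connected graphs}

The blocks of a graph are its maximal $2$-connected subgraphs, its bridges and its loops. Excluding a fan does not bound the depth of the tree of blocks, so here we use the minimal bad sequence argument of Nash-Williams~\cite{NW}.

\begin{proof}[Proof of Proposition~\ref{prop:orderable}]
By Lemma~\ref{lem:twoconn}, the blocks of the graphs in question form an orderable class; fix orders on them accordingly. We prove the statement for rooted graphs $(G,r)$, and require in $\preceq$ that the minor morphism sends the root to the root.

Call $(G,r)$ a \emph{branch} if $r$ lies in exactly one block. Every rooted graph is a union of branches, possibly none, which meet only in the root. A branch consists of a block $B$ containing $r$ and a rooted graph $(G_v,v)$ attached at each vertex $v\ne r$ of $B$. We define \emph{admissible} orders recursively. For a rooted graph, list its branches one after another, each in an admissible order. For a branch, choose arrows $a_v$ of $B$ on distinct edges such that $a_v$ has head $v$, for all $v\ne r$; this is done by orienting some spanning tree of $B$ away from $r$. Then take the order of $B$ and insert $E(G_v)$, in an admissible order, directly after the edge of $a_v$.

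Fix a wqo $Q$. From now on rooted graphs are admissibly ordered and $Q$-decorated. The decorations restrict to blocks, branches and the graphs $G_v$. We make two observations.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If a set of branches is wqo, then so is the set of rooted graphs all of whose branches lie in it. This follows from Higman's lemma, since an omitted branch collapses onto the root.
\item If $G$ is a branch and $C$ is a branch of some $G_v$, then $C\preceq G$. Indeed, in forming $G|_TE(C)$, the root of $G$ and all other vertices outside $C$ are merged with $v$.
\end{enumerate}

By (a), it suffices to show that the branches are wqo. Otherwise choose a bad sequence $G^1,G^2,\dots$ of branches in which each term, given the earlier ones, has as few edges as possible. Let $\mathcal C$ be the set of branches of the graphs $G^j_v$. If $\mathcal C$ had a bad sequence, it would have one, $C_1,C_2,\dots$, with $C_k$ coming from $G^{j_k}$ and $j_1<j_2<\cdots$. By (b), the sequence $G^1,\dots,G^{j_1-1},C_1,C_2,\dots$ would be bad, contrary to the choice of $G^{j_1}$. So $\mathcal C$ is wqo, and by (a) so is the set of all $G^j_v$.

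Let $B^j$ be the block of $G^j$ containing the root. Extend the label of each arrow of $B^j$ by two entries. The first says whether its head is the root. The second is $G^j_v$ if the arrow is $a_v$, and a new symbol otherwise. These labels come from a wqo, so $B^i\preceq B^j$ for some $i<j$. The embedding sends each $a_v$ to some $a_{v'}$ with $G^i_v\preceq G^j_{v'}$. The associated minor morphism sends $v'$ to $v$ and the root to the root. Combine this embedding with those of the $G^i_v$ in the $G^j_{v'}$, collapsing each remaining $G^j_u$ onto $u$. The result is an embedding of $G^i$ in $G^j$ which respects roots and labels, and it is increasing by the definition of the orders. So $G^i\preceq G^j$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We recall the conditions of~\cite{SS}. A category with finite sets of morphisms between objects and no non-identity endomorphisms is Gr\"obner if the following hold for every object $x$. The sets $\Hom(x,y)$ have linear orders which are strictly preserved by composition with morphisms $y\to z$, and the morphisms with source $x$ are wqo by factorisation. A category $\mathcal C$ is quasi-Gr\"obner if it receives an essentially surjective functor $\Phi$ with property~(F) from a Gr\"obner category. Property~(F) asks, for each object $x$ of $\mathcal C$, for finitely many morphisms $f_j\colon x\to\Phi(y_j)$ such that every morphism $x\to\Phi(y)$ has the form $\Phi(g)f_j$.

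\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i). Order the graphs of $\cG_{\cK}$ as in Proposition~\ref{prop:orderable}, and orient their edges arbitrarily. Order the arrows according to their edges, with the forward arrow of an edge first. Let $\cD$ be the subcategory with the same objects, consisting of the morphisms $\psi$ for which $\psi^*$ preserves the order and the orientation. It has no non-identity endomorphisms.

Fix a graph $G_0$, a spanning tree $T_0$ of it, and an enumeration $a_1,\dots,a_n$ of its arrows. Order $\Hom_{\cG}(G,G_0)$ lexicographically by the tuples $(\phi^*(a_1),\dots,\phi^*(a_n))$. Break ties by putting $\phi<\phi'$ if the largest edge in the symmetric difference of $K(\phi)$ and $K(\phi')$ lies in $K(\phi')$. This is a linear order. By~\eqref{eq:compose}, $\phi<\phi'$ implies $\phi\psi<\phi'\psi$ for every $\psi$ in $\cD$. So the morphisms of $\cD$ are triangular for the principal projective $P_{G_0}$ over $\ZZ$, with $\hat\psi(\phi)=\phi\psi$.

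Consider an infinite sequence of triples $(G_j,\phi_j,\mu_j)$, $j\ge1$, where $\phi_j\colon G_j\to G_0$ is any minor morphism and $\mu_j$ is a monomial. Decorate $G_j$ with the tree $\phi_j^\#T_0$. Label each arrow $a$ by three data: whether it is a forward arrow, the index $k$ with $a=\phi_j^*(a_k)$ (or $0$ if there is none), and the exponent of its edge in $\mu_j$. Exponents have their usual order. Proposition~\ref{prop:orderable} gives $i<j$ and a morphism $\psi\colon G_j\to G_i$ of $\cD$ such that
\[
(\phi_i\psi)^*=\phi_j^*,\qquad(\phi_i\psi)^\#T_0=\phi_j^\#T_0,\qquad\psi^*(\mu_i)\mid\mu_j.
\]
The first two equations give $K(\phi_i\psi)=K(\phi_j)$, and therefore $\phi_i\psi=\phi_j$.

By Lemma~\ref{lem:leading}, $R[E]\otimes P_{G_0}$ is Noetherian. Every finitely generated $R[E]$-module is a quotient of a finite direct sum of such modules, so (iii) holds. Taking all $\mu_j=1$, we see that the minor morphisms with target $G_0$ are wqo by the relation $\phi\le\phi\psi$ with $\psi$ in $\cD$. Applied to the morphisms $\phi$ of $\cD$, this shows that $\cD^{\mathrm{op}}$ is Gr\"obner. Applied to all $\phi$, it shows that the inclusion $\cD^{\mathrm{op}}\to\GK$ has property~(F), because a wqo is the upward closure of a finite subset. So (ii) holds.

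Condition (iv) follows from (ii) by~\cite[Theorem~1.1.3]{SS}, and from (iii) by letting the variables act as zero. Clearly (iv) implies (v). It also implies (vi), since the torsion subgroups form a submodule, and a common multiple of the orders of finitely many generators annihilates it. Finally, if (i) fails, then (v) and (vi) fail by Lemma~\ref{lem:projective} and Proposition~\ref{prop:negative}.
\end{proof}

\section{Cycle spaces and bounded tree-width}\label{sec:cycles}

We regard $Z(G)$ as the group of integral $1$-chains of $G$ with zero boundary. For $\psi\colon H\to G$ and $z\in Z(G)$, the element $Z(\psi)(z)$ is the unique element of $Z(H)$ which differs from $\psi^*(z)$ by a chain on the forest $K(\psi)$. The main step towards Theorem~\ref{thm:cycles} is the following.

\begin{proposition}\label{prop:bases}
Let $\cK$ have bounded tree-width. For the graphs $G$ of $\cG_{\cK}$ there are linear orders on $E(G)$ and ordered bases $B(G)$ of $Z(G)$ with the following property. Let $G_1,G_2,\dots$ be graphs of $\cG_{\cK}$ whose arrows and basis elements are labelled by a wqo $Q$. Then there are $i<j$ and a morphism $\psi\colon G_j\to G_i$, triangular for $Z$, such that $\psi^*$ and $\hat\psi$ do not decrease labels.
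\end{proposition}

\subsection{Linked decompositions}

For $X\subseteq E(G)$, let $\partial X$ be the set of vertices incident both with an edge in $X$ and with an edge outside $X$. A \emph{decomposition} of a connected graph $G$ with at least one edge is a rooted tree whose leaves are the edges of $G$, and in which every other node has a left and a right child. For a node $t$, let $E_t$ be the set of leaves below it, let $G[t]$ be the subgraph formed by $E_t$, and put $\partial t=\partial E_t$. The \emph{width} of $t$ is $|\partial t|$. We say that $t$ is \emph{linked} to a descendant $s$ if they have the same width and no node between them has smaller width.

A graph of tree-width at most $w$ has branch-width at most $w+1$~\cite{RS10}. By~\cite[(2.1)]{GGW}, applied to the symmetric submodular function $|\partial X|$, it has a linked branch-decomposition of that width. Placing a root on an edge, we obtain a decomposition with all widths at most $w+1$ such that
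\[
|\partial X|\ge|\partial s|\quad\text{whenever $t$ is linked to $s$ and }E_s\subseteq X\subseteq E_t.
\]
By Menger's theorem this has the following consequence.
\begin{enumerate}[label=\textup{(L)}]
\item If $t$ is linked to $s$, then there are $|\partial s|$ disjoint paths from $\partial s$ to $\partial t$, possibly of length zero, with all their edges in $E_t\setminus E_s$.
\end{enumerate}
Fix such a decomposition of every graph, and order the edges from left to right.

We also need the lemma on cubic trees, which is derived in~\cite{GGW} from a lemma of Robertson and Seymour~\cite{RS4}. We state it for nodes, in place of the edges entering them.

\begin{theorem}[{\cite[Section~3]{GGW}}]\label{thm:trees}
Consider an infinite sequence of finite rooted binary trees whose nodes have non-negative integer widths with a common upper bound. Let $\sqsubseteq$ be a quasi-order on the set of all their nodes, with no infinite strictly descending sequence, such that $s\sqsubseteq t$ whenever $t$ is linked to $s$. Suppose that the leaves are wqo and the roots are not. Then there is an infinite antichain $t_1,t_2,\dots$ of non-leaf nodes whose left children $l_j$ and right children $r_j$ satisfy $l_1\sqsubseteq l_2\sqsubseteq\cdots$ and $r_1\sqsubseteq r_2\sqsubseteq\cdots$.
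\end{theorem}

\subsection{Triangular bases}

For each node $t$ we define a maximal forest $S_t$ of $G[t]$ and an ordered basis $B(t)$ of $Z(G[t])$. If $t$ is a loop, then $S_t$ is empty and $B(t)$ consists of this loop with an orientation. If $t$ is any other leaf, then $S_t=E_t$ and $B(t)$ is empty.

Let $t$ have children $l$ and $r$. Choose a maximal forest $S_t\subseteq S_l\cup S_r$. Let $\Gamma_t$ be a list of the fundamental cycles with respect to $S_t$ of the edges in $(S_l\cup S_r)\setminus S_t$, each with an orientation. Every element of $Z(G[t])$ is congruent modulo $Z(G[l])\oplus Z(G[r])$ to a unique element supported on $S_l\cup S_r$. Hence
\[
Z(G[t])=Z(G[l])\oplus Z(G[r])\oplus\ZZ\Gamma_t.
\]
Let $B(t)$ be the concatenation of $B(l)$, $B(r)$ and $\Gamma_t$, in this order. At the root this defines $B(G)$.

The common vertices of $G[l]$ and $G[r]$ are those of $\partial l\cap\partial r$, and $\partial t\subseteq\partial l\cup\partial r$. Define
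\[
\delta_t\colon Z(G[t])\to\ZZ^{\partial l\cap\partial r}
\]
by taking the boundary of the restriction of a chain to $E_l$. Its kernel is $Z(G[l])\oplus Z(G[r])$. The vectors $\delta_t(b)$ for $b\in\Gamma_t$ are therefore distinct, and their entries lie in $\{-1,0,1\}$ because each $b$ is an oriented cycle.

\begin{proof}[Proof of Proposition~\ref{prop:bases}]
We may assume that every graph in the sequence has an edge. Let $s$ and $t$ be nodes of the decompositions of terms $G$ and $H$ of the sequence. An \emph{expansion} of $s$ into $t$ consists of pairwise disjoint subtrees $\beta(v)$ of $H[t]$, one for each vertex $v$ of $G[s]$, and an injection $\iota\colon A(G[s])\to A(H[t])$ commuting with reversal, subject to four conditions. The first three are as follows.
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item If $a$ has head $v$, then the head of $\iota(a)$ lies in $\beta(v)$. No edge in the image of $\iota$ lies in any of the trees.
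\item There is a bijection $\pi\colon\partial s\to\partial t$ with $\pi(v)\in\beta(v)$ for all $v\in\partial s$.
\item The map $\iota$ is increasing on edges and does not decrease labels.
\end{enumerate}
By (E1), for $z\in Z(G[s])$ there is a unique $\theta(z)\in Z(H[t])$ which differs from $\iota(z)$ by a chain on the trees $\beta(v)$. The last condition concerns this homomorphism.
\begin{enumerate}[label=\textup{(E\arabic*)},start=4]
\item There is a strictly increasing map $h\colon B(s)\to B(t)$ which does not decrease labels, such that each $\theta(b)-h(b)$ is a combination of elements of $B(t)$ smaller than $h(b)$.
\end{enumerate}

Write $s\sqsubseteq t$ if an expansion exists. Two expansions $(\beta,\iota)$ and $(\beta',\iota')$ compose: the new tree of $v$ is formed by the trees $\beta'(u)$ for the vertices $u$ of $\beta(v)$ and the images under $\iota'$ of the edges of $\beta(v)$. The maps $\iota$, $\pi$, $\theta$ and $h$ compose accordingly. So $\sqsubseteq$ is a quasi-order.

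We check the hypotheses of Theorem~\ref{thm:trees}. For a given value of $|E_s|$ there are, up to isomorphism, finitely many possibilities for $G[s]$ together with $\partial s$, the order of the edges and the ordered basis. Finite powers of $Q$ are wqo, so every set of nodes with bounded $|E_s|$ is wqo. In particular the leaves are wqo. As $s\sqsubseteq t$ implies $|E_s|\le|E_t|$, there is also no infinite strictly descending sequence.

Suppose that $t$ is linked to $s$. Each path in (L) contains exactly one vertex of $\partial t$ and exactly one vertex $v$ of $G[s]$, and $v\in\partial s$. Take this path as $\beta(v)$, let the other trees be single vertices, and let $\iota$ be the inclusion. Then $\theta$ is the inclusion, and $B(s)$ is a sublist of $B(t)$. So $s\sqsubseteq t$.

Suppose that the roots are not wqo, and let $t_j,l_j,r_j$ be as in Theorem~\ref{thm:trees}. Choose expansions of $l_j$ into $l_{j+1}$ and of $r_j$ into $r_{j+1}$, and compose them to get expansions of $l_i$ into $l_j$ and of $r_i$ into $r_j$ for all $i<j$. Their bijections $\pi$ identify all sets $\partial l_j$ with $\partial l_1$ and all sets $\partial r_j$ with $\partial r_1$. In terms of these identifications, record for each $j$
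\begin{itemize}
\item which elements of $\partial l_j$ coincide with which elements of $\partial r_j$,
\item which elements of $\partial l_j$ and $\partial r_j$ lie in $\partial t_j$, and
\item the list of the vectors $\delta_{t_j}(b)$ for $b\in\Gamma_{t_j}$.
\end{itemize}
Only finitely many records are possible. So there are $i<j$ with the same record such that the label of each term of $\Gamma_{t_i}$ is at most the label of the corresponding term of $\Gamma_{t_j}$. Let $G$ and $H$ be the graphs to which $t_i$ and $t_j$ belong, and let $(\beta_l,\iota_l)$ and $(\beta_r,\iota_r)$ be the expansions of $l_i$ into $l_j$ and of $r_i$ into $r_j$. We show that their union is an expansion of $t_i$ into $t_j$.

Trees $\beta_l(u)$ and $\beta_r(v)$ can meet only in $\partial l_j\cap\partial r_j$. By (E2) and the first entry of the record, they meet if and only if $u=v$, and then in exactly one vertex. Uniting the two trees of each common vertex therefore gives disjoint trees satisfying (E1). The second entry of the record gives (E2). Condition (E3) holds because left edges precede right edges.

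The resulting map $\theta$ extends those of the two given expansions. Define $h$ on $B(l_i)$ and $B(r_i)$ by the given maps, and on $\Gamma_{t_i}$ by the order-preserving bijection onto $\Gamma_{t_j}$. It remains to verify (E4) for $b\in\Gamma_{t_i}$. The restriction of $\theta(b)$ to $E_{l_j}$ is the image under $\iota_l$ of the restriction of $b$ to $E_{l_i}$, plus a chain on the trees $\beta_l(v)$. So for $v\in\partial l_i\cap\partial r_i$, the coefficients of $\delta_{t_j}(\theta(b))$ on the vertices of $\beta_l(v)$ add up to the coefficient of $v$ in $\delta_{t_i}(b)$. The only vertex of $\beta_l(v)$ in $\partial l_j$ is $\pi(v)$. Using the third entry of the record, we get
\[
\delta_{t_j}(\theta(b))=\pi(\delta_{t_i}(b))=\delta_{t_j}(h(b)).
\]
Thus $\theta(b)-h(b)$ lies in $Z(H[l_j])\oplus Z(H[r_j])$, whose basis precedes $\Gamma_{t_j}$. This proves $t_i\sqsubseteq t_j$, which is impossible in an antichain.

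Hence the roots are wqo, and for some $i<j$ there is an expansion of the root of $G_i$ into the root of $G_j$. As $G_j$ is connected, we can enlarge the trees $\beta(v)$ one vertex at a time until they cover $V(G_j)$. Contracting them and deleting the unused edges defines $\psi\colon G_j\to G_i$ with $\psi^*=\iota$ and $Z(\psi)=\theta$. By (E3) and (E4), it has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Take the orders and bases of Proposition~\ref{prop:bases}. Orient all edges, and order the arrows according to their edges, forward arrows first. Let $\ZZ A$ be the module assigning to $G$ the free abelian group on $A(G)$. For $n\ge0$, give $N=(\ZZ A)^{\otimes n}\otimes Z^{\otimes k}$ the bases $A(G)^n\times B(G)^k$, ordered lexicographically. An orientation-preserving morphism which is triangular for $Z$ is triangular for $N$.

Given a triple $(G,b,\mu)$ for $N$, label each arrow and each element of $B(G)$ by the set of positions at which it occurs in the tuple $b$, these sets being compared by equality. Label each arrow also by its direction and by the exponent of its edge in $\mu$. Proposition~\ref{prop:bases} shows that $\unlhd$ is a wqo. So $R[E]\otimes N$ is Noetherian by Lemma~\ref{lem:leading}.

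Let $y\in M(G_0)$ be one of finitely many generators of $M$, and let $a_1,\dots,a_n$ be the arrows of $G_0$. The basis elements $\phi^*(a_1)\otimes\dots\otimes\phi^*(a_n)$, for $\phi\colon G\to G_0$, span a submodule $P'$ of $(\ZZ A)^{\otimes n}$. By the hypothesis on $M$, sending such an element to $M(\phi)(y)$ defines a morphism $R[E]\otimes P'\to M$. Consequently $M\otimes Z^{\otimes k}$ is a quotient of a finite direct sum of modules $R[E]\otimes P'\otimes Z^{\otimes k}$, each of which is a submodule of a Noetherian module $R[E]\otimes N$.
\end{proof}

\section{Configuration spaces}\label{sec:conf}

\subsection{The chain complexes}

We recall the reduced form of the complex of \'Swi\k{a}tkowski~\cite{Sw}. The unordered version and its functoriality for contractions are due to An, Drummond-Cole and Knudsen~\cite{ADK}; for ordered configurations see~\cite{CL,KR}.

For a vertex $v$ of $G$, let $Y_v\subseteq\ZZ A(G)$ consist of the combinations of arrows with tail $v$ whose coefficients add up to zero, and put $Y(G)=\bigoplus_vY_v$. Let $\psi\colon H\to G$ and $y\in Y(G)$. The contracted edges form a tree over each vertex of $G$. So there is a unique element $Y(\psi)(y)\in Y(H)$ which differs from $\psi^*(y)$ by a combination of elements $a-\bar a$, where $a$ runs over the arrows of contracted edges. This makes $Y$ a module, and $Y(\psi)$ maps $Y_v$ into the sum of the $Y_u$ for the vertices $u$ over $v$. Let $\ZZ E$ be the module of free abelian groups on the edge sets. There is an exact sequence of modules
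\begin{equation}\label{eq:exact}
0\longrightarrow Z\longrightarrow Y\stackrel{\varepsilon}{\longrightarrow}\ZZ E,
\end{equation}
where the first map replaces an oriented edge $a$ by $a-\bar a$, and $\varepsilon$ sends an arrow to its edge.

For unordered configurations, let
\[
C_i^{\mathrm u}(G)\subseteq\ZZ[E(G)]\otimes\textstyle\bigwedge^iY(G)
\]
be spanned by the elements $\mu\otimes y_1\wedge\dots\wedge y_i$ in which the $y_j$ lie in summands $Y_v$ at distinct vertices. The differential is the Koszul differential of $\varepsilon$, with each edge $e$ read as the variable $x_e$. The number of particles is $i+\deg\mu$.

For ordered configurations, fix $n$ and put $[n]=\{1,\dots,n\}$. For $J\subseteq[n]$, let $W_J(G)$ be the free abelian group on the ways of placing the particles of $J$ on the open edges of $G$, up to isotopy. Minor morphisms act on $W_J$ through their injections of arrows. Let
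\[
C_i^{\mathrm o}(G)\subseteq\bigoplus_{I\subseteq[n],\ |I|=i}W_{[n]\setminus I}(G)\otimes Y(G)^{\otimes I}
\]
be spanned by the tensors whose factors in $Y(G)$ lie at distinct vertices. The differential is the alternating sum, over $p\in I$, of the maps which remove the factor indexed by $p$. An arrow $a$ in this factor places particle $p$ on the edge of $a$, nearer to the tail of $a$ than the other particles on this edge.

If $G$ is connected and has an edge, these complexes compute $\bigoplus_nH_*(\UConf_n(G);\ZZ)$ and $H_*(\Conf_n(G);\ZZ)$, naturally for inclusions of such graphs. To see this, filter the configuration space by the open sets $O_i$ where at most $i$ particles are at vertices. The components of $O_i\setminus O_{i-1}$ are open cells. They have disjoint neighbourhoods in $O_i$, each the product of the cell with small stars around the $i$ occupied vertices. The local homology of $G$ at $v$ is $Y_v$, in degree one. By excision and the K\"unneth formula, $H_*(O_i,O_{i-1})$ is concentrated in degree $i$, where it is the group of $n$-particle $i$-chains above. The connecting homomorphisms are the stated differentials.

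Minor morphisms preserve the condition of lying at distinct vertices. They also commute with the differentials: in the image of a chain no particle is placed on a contracted edge, so the two arrows in a correction term $a-\bar a$ give the same placement. Thus $C^{\mathrm u}$ is a complex of $\ZZ[E]$-modules and $C^{\mathrm o}$ is a complex of modules. This defines the module structures in Theorem~\ref{thm:conf}. The graph without edges causes no difficulty, since for it all groups of positive degree vanish.

\subsection{Proof of Theorem~\ref{thm:conf}}

Let $\cK$ be the class of graphs of tree-width at most $w$. Let $M$ be either $\ZZ[E]$, or $W_J$ with the variables acting as zero. For each $q$, the $\ZZ[E]$-module $M\otimes(\ZZ E)^{\otimes q}$ is finitely generated. Indeed, it is generated by elements involving a set $X$ of boundedly many edges, and such an element comes from $G|_TX$ for any spanning tree $T$.

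All groups in~\eqref{eq:exact} are free. Hence $M\otimes Y^{\otimes i}$ has a finite filtration whose quotients embed in modules $M\otimes(\ZZ E)^{\otimes(i-k)}\otimes Z^{\otimes k}$. By Theorem~\ref{thm:cycles} it is Noetherian. So $C_i^{\mathrm u}$ and $C_i^{\mathrm o}$ are Noetherian, and so are their homology modules. In particular, the homology modules and their submodules of elements of finite order are finitely generated. A common multiple of the orders of the generators of the latter annihilates all torsion. This proves (i) and (ii).

For (iii), represent finitely many generators of the module in (ii) by cycles $c\in C_i^{\mathrm o}(G_0)$. As $i\ge1$, we may assume that each $G_0$ has an edge. Given $\psi\colon G\to G_0$, let $G'$ be the subgraph of $G$ formed by the edges of $\psi^*(E(G_0))$ and, in each contracted tree, the smallest subtree containing the ends of these edges that lie in it. By the definition of $Y(\psi)$, the image of $c$ lies in the subcomplex $C^{\mathrm o}(G')$. The graph $G'$ is connected, has the same first Betti number as $G_0$, and has at most $2|E(G_0)|$ vertices of degree one. Such graphs fall into finitely many homeomorphism types, and we let $\mathcal S$ contain one graph of each type, for each $G_0$.

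The $n$-particle part of the module in (i) is finitely generated as an ordinary module, by the products of homogeneous generators with the monomials of the appropriate degree. So the same argument applies to $\UConf_n$.\qed

\section{Concluding remarks}\label{sec:conclusion}

\subsection*{Branch-depth}

By a theorem of Gollin, Hendrey, Mayhew and Oum~\cite{GHMO}, fans are the obstructions to bounded branch-depth in graphic matroids. So the boundary found in Theorem~\ref{thm:main} is one that is already familiar in matroid theory, although the graph minor category records more than the cycle matroids.

\subsection*{Unbounded tree-width}

Theorem~\ref{thm:main} is a complete characterisation, but we have no reason to think that the hypothesis on the tree-width in Theorem~\ref{thm:cycles} is necessary.

\begin{question}
Does Theorem~\ref{thm:cycles} hold for the class of all graphs?
\end{question}

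The bound on the tree-width is used only in Proposition~\ref{prop:bases}. A positive answer would therefore give universal finite generation for all connected graphs, and a bound depending only on $i$ for the exponent of the torsion in the $i$th homology of graph braid groups. The labelled graph minor theorem used in~\cite{AS} does not give this directly, because it says nothing about the contracted edges through which a lifted cycle passes.

\end{document}
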